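\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Lyapunov Approach to the Rare Mutation Limit\\ in the Evolution of Dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the selection-mutation model of Perthame and Souganidis, a population is structured by space and by a trait that sets its diffusion rate. Under convexity assumptions, Lam, Lou and Perthame [Comm. Partial Differential Equations 48 (2023)] proved that in the rare mutation limit the time-dependent solution concentrates on one moving trait, governed by a constrained Hamilton-Jacobi equation. In this paper we give a shorter and more elementary proof of their theorem. The principal Floquet bundle, on which the original argument rests, is replaced by a single inequality of Lyapunov type. It shows that, among phenotypes with nearby dispersal rates, the slowest determines the total density. The comparison principle and Gronwall's lemma then identify the limit.
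\end{abstract}

\section{Introduction}

When mutations are rare, a population structured by a continuous trait tends to concentrate on one trait, which then moves slowly under selection. This paper concerns the case where the trait is the rate of random dispersal in a heterogeneous habitat. We first recall the two simpler models from which the problem is built.

\subsection{Selection and mutation without space}

In a well mixed population the density of the trait $z$ is modeled by
$$
\ep\partial_t \widetilde n=\ep^2\Delta_z\widetilde n+\widetilde n\,R\big(z,\widetilde\rho(t)\big),\qquad \widetilde\rho(t)=\int \widetilde n(z,t)\,dz .
$$
As $\ep\to0$, the function $-\ep\log\widetilde n$ converges to a solution of a Hamilton-Jacobi equation whose minimum is constrained to be zero, and the population concentrates on the minimum points \cite{DJMP,LMP,PB}. Uniqueness for the limit problem is proved in \cite{MR} under concavity assumptions and in \cite{CalvezLam} without them; error estimates are given in \cite{GMR}. In this setting the fitness of a trait is an explicit function of the number $\widetilde\rho(t)$.

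\subsection{Finitely many dispersal rates}

Consider next $K$ phenotypes that share a resource $m(x)$ and diffuse at rates $\alpha_1<\dots<\alpha_K$:
\begin{equation}\label{eq:discrete}
\partial_t n_i=\alpha_i\Delta_x n_i+n_i\big(m(x)-\rho\big),\qquad \rho=n_1+\dots+n_K,
\end{equation}
with no-flux boundary conditions. If $m$ is nonconstant, a slower phenotype can invade a faster one \cite{Hastings}, and for $K=2$ it excludes it \cite{DHMP}. Dockery et al. conjectured that the slowest wins for every $K$. Cantrell and Lam \cite{CantrellLam} proved this when the rates cluster near one or two values. Their main tool is the smooth dependence of the principal Floquet bundle of a parabolic operator on its coefficients.

\subsection{The continuous model}

Let $D\subset\mathbb R^N$ be a bounded smooth domain with outer normal $\nu$, and let $I=(a,b)$ be a bounded interval. The model of \cite{PS} combines the two above:
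\begin{equation}\label{eq:model}
\begin{cases}
\ep\partial_t n_\ep=\alpha(z)\Delta_x n_\ep+\ep^2\partial_z^2n_\ep+n_\ep\big(m(x)-\rho_\ep(x,t)\big)&\text{in }D\times I\times(0,\infty),\\
\partial_\nu n_\ep=0\ \text{ on }\partial D\times I,\qquad \partial_zn_\ep=0\ \text{ on }D\times\partial I&\text{for }t>0,\\
\rho_\ep(x,t)=\int_I n_\ep(x,z,t)\,dz.
\end{cases}
\end{equation}
The dispersal rate $\alpha$ is smooth and positive on $\bar I$, and throughout we assume
\begin{description}
\item[(M)] $m$ is positive, nonconstant and H\"older continuous on $\bar D$.
\end{description}
We denote by $n_\ep$ the classical solution with positive continuous initial data, and we put $u_\ep=-\ep\log n_\ep$. By even reflection in $z$ and parabolic regularity, $n_\ep$ is of class $C^{2,1}$ on $\bar D\times\bar I\times(0,\infty)$.

The steady states of \eqref{eq:model} concentrate at the smallest dispersal rate \cite{LamLou,PS}. The limit of the evolution problem was established by Lam, Lou and Perthame \cite{LLP}; see \cite{HR} for a recent numerical study. Our aim is a simpler proof of the theorem of \cite{LLP}.

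\subsection{Assumptions and Main Results}

\begin{definition}[Invasion exponent]
For $A>0$, let $\Theta_A$ be the unique positive solution of
\begin{equation}\label{eq:Theta}
A\Delta\Theta+\Theta(m-\Theta)=0\ \text{ in }D,\qquad \partial_\nu\Theta=0\ \text{ on }\partial D.
\end{equation}
For $A',A>0$, let $\Lambda=\Lambda(A',A)$ and $\Phi=\Phi(x;A',A)>0$ be the principal eigenpair of
\begin{equation}\label{eq:Phi}
A'\Delta\Phi+(m-\Theta_A)\Phi+\Lambda\Phi=0\ \text{ in }D,\qquad \partial_\nu\Phi=0\ \text{ on }\partial D,\qquad \int_D\Phi^2=\int_D\Theta_A^2 .
\end{equation}
In terms of traits, we write $\theta_z=\Theta_{\alpha(z)}$ and $\lambda(z_1,z_2)=\Lambda(\alpha(z_1),\alpha(z_2))$.
\end{definition}

It is classical that $\Lambda$, and $\Theta_A,\Phi$ as elements of $C^2(\bar D)$, are smooth functions of the rates \cite{CC}. Moreover,
\begin{equation}\label{eq:mono}
\Lambda(A,A)=0,\qquad \Phi(\cdot\,;A,A)=\Theta_A,\qquad \partial_{A'}\Lambda=\frac{\int_D|\nabla\Phi|^2}{\int_D\Phi^2}>0 .
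\end{equation}
To see that the inequality is strict, suppose $\Phi$ is constant. Then so is $m-\Theta_A$, and this constant is zero by integration of \eqref{eq:Theta}. Hence $\Delta\Theta_A=0$ and $m=\Theta_A$ is constant, contrary to {\bf(M)}.

Our hypotheses are those of \cite{LLP}, except that the norm in {\bf(H2)} is weakened from $C^2$ to $C^0$.
\begin{description}
\item[(H1)] There is $K_\lambda>0$ such that $2K_\lambda\le\partial_{z_1}^2\lambda\le 2/K_\lambda$ on $I\times I$, and $\partial_{z_1}\lambda(a,a)<0<\partial_{z_1}\lambda(b,b)$.
\item[(H2)] There is $V_0\in C^\infty(\bar I)$, with $\min V_0''>0$ and $\min V_0=V_0(\bar z_0)=0$ for some $\bar z_0\in I$, such that
$$
\big\|u_\ep(\cdot,\cdot,0)-V_0-\tfrac12\ep\log\ep\big\|_{C(\bar D\times\bar I)}=O(\ep).
$$
\end{description}

The limit is described by the following result, which is proved in Appendix \ref{sec:A}.

\begin{proposition}[Constrained Hamilton-Jacobi equation]\label{prop:HJ}
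Assume {\bf(H1)}--{\bf(H2)}.
\begin{itemize}
\item[\rm(i)] There is exactly one pair $(V,\bar z)\in W^{1,\infty}(I\times(0,\infty))\times W^{1,\infty}(0,\infty)$ that solves, in the viscosity sense,
\begin{equation}\label{eq:HJ}
\begin{cases}
\partial_tV+|\partial_zV|^2=\lambda(z,\bar z(t))&\text{for }z\in I,\ t>0,\\
\partial_zV=0&\text{for }z\in\partial I,\ t>0,\\
V(z,0)=V_0(z)&\text{for }z\in I,\\
\min_{\bar I}V(\cdot,t)=V(\bar z(t),t)=0&\text{for }t\ge0.
\end{cases}
\end{equation}
\item[\rm(ii)] $V$ is $C^2$ in $z$, and $\kappa\le\partial_z^2V\le1/\kappa$ for some $\kappa>0$. In particular $\bar z(t)$ is the only zero of $V(\cdot,t)$.
\item[\rm(iii)] $\bar z\in C^1([0,\infty))$ satisfies $\bar z(0)=\bar z_0$ and the canonical equation
\begin{equation}\label{eq:canonical}
\frac{d\bar z}{dt}=-\frac{\partial_{z_1}\lambda(\bar z(t),\bar z(t))}{\partial_z^2V(\bar z(t),t)} .
\end{equation}
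As $t\to\infty$, $\bar z(t)$ converges exponentially to the unique minimum point of $\alpha$.
\end{itemize}
\end{proposition}

\begin{remark}
In \cite{LLP} the identity $V(\bar z(t),t)=0$ is listed as a property of the solution. We write it into \eqref{eq:HJ} because the equation involves $\bar z$ only through $\alpha(\bar z)$. The pair $(V,\bar z)$ is the same.
\end{remark}

We can now state the main theorem, which is \cite[Theorem 1.4]{LLP}.

\begin{theorem}[Rare mutation limit]\label{thm:main}
Assume {\bf(H1)}--{\bf(H2)}, and let $(V,\bar z)$ be given by Proposition \ref{prop:HJ}. For every $T>0$, as $\ep\to0$,
\begin{align}
-\ep\log n_\ep&\to V(z,t)&&\text{in }C(\bar D\times\bar I\times[0,T]),\label{eq:main1}\\
\rho_\ep&\to\theta_{\bar z(t)}(x)&&\text{in }C_{loc}(\bar D\times(0,T]),\label{eq:main2}\\
n_\ep&\to\delta_0(z-\bar z(t))\,\theta_{\bar z(t)}(x)&&\text{weakly as measures on }\bar D\times\bar I\times[0,T].\label{eq:main3}
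\end{align}
Furthermore, $\bar z(t)\to\operatorname{argmin}\alpha$ as $t\to\infty$.
\end{theorem}

\subsection{A heuristic presentation of the approach}

The difficulty is that $\rho_\ep$ may oscillate on the time scale $\ep$, so that the fitness of a trait is not given by an elliptic eigenvalue. In \cite{LLP} it is defined by the principal Floquet bundle of the potential $m-\rho_\ep$. This effective Hamiltonian is shown to be close to $\lambda$ in $C^2(\bar I)$, hence convex, and it is used to solve an $\ep$-dependent constrained Hamilton-Jacobi equation. The argument needs uniform Schauder estimates, the differentiability theory of \cite{CantrellLam} and the uniqueness theory of \cite{CalvezLam}.

We show instead, before computing any fitness, that $\rho_\ep$ does not oscillate. The mechanism is visible in \eqref{eq:discrete}. Put $\theta=\Theta_{\alpha_1}$, $\phi_i=\Phi(\cdot\,;\alpha_i,\alpha_1)$ and
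$$
F=\sum_i\int_D\phi_in_i-\int_D\theta^2\log n_1 .
$$
Integration by parts gives
$$
F'\le-\int_D\theta(\rho-\theta)^2-\sum_i\Lambda(\alpha_i,\alpha_1)\int_D\phi_in_i-\sum_i\int_D(\rho-\theta)(\phi_i-\theta)n_i .
$$
The second term is negative and of first order in the gaps $\alpha_i-\alpha_1$. After Young's inequality, the third is of second order. Thus $F$ is a Lyapunov functional when the rates are close, and it forces $\rho\to\theta$.

For \eqref{eq:model}, we replace $\log n_1$ by an average of $\log n_\ep$ near the slowest trait that is present in the limit. It follows that $\rho_\ep\to\Theta_{A(t)}$, where $A(t)$ is the rate of that trait. The elliptic eigenfunction is then an adequate corrector, and $u_\ep$ converges to the solution of a Hamilton-Jacobi equation with source $\Lambda(\alpha(z),A(t))$. Gronwall's lemma shows that $A=\alpha(\bar z)$.

Several ingredients come from earlier work. The functional $F$ descends from Volterra's function $n-n_*\log n$, whose form with the weight $\theta^2$ was used for heterogeneous competition systems by Ni, Shi and Wang \cite{NSW}. We have not found the version with the weights $\phi_i$ in the literature. That a fitness monotone in the trait forces concentration on one point goes back to \cite{PB}. Time-changed Brownian motion, which we use for the {\it a priori} estimates, appears in the study of the cane toads equation \cite{BMR}. Correction by an eigenfunction is the perturbed test function method \cite{Evans}, applied to a related model in \cite{JS}. The treatment of \eqref{eq:HJ} by a fixed point follows \cite{MR}. Finally, our barriers and the last energy estimate are variants of those in \cite{LLP}. No result of the papers cited in this paragraph is assumed.

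\subsection{Organization of the Paper}

Section \ref{sec:2} contains the {\it a priori} estimates. In Section \ref{sec:3} we prove the Lyapunov inequality and deduce the convergence of $\rho_\ep$ when only nearby rates are present. In Section \ref{sec:4} we compare $u_\ep$ with solutions of unconstrained Hamilton-Jacobi equations. Theorem \ref{thm:main} is proved in Section \ref{sec:5} and discussed in Section \ref{sec:6}. Appendix \ref{sec:A} solves the limit problem by characteristics.

We write $J=\alpha(\bar I)$ for the interval of rates, $\|\cdot\|_p$ for the norm of $L^p(D)$, and $\iint$ for integrals over $D\times I$. Positive constants $c,C$ are independent of $\ep$, of $T$ and of the choice of rates in $J$; other dependences are shown by subscripts. The notation $f\asymp g$ means $cg\le f\le Cg$. We take $\ep$ small, and we often drop it as an index in proofs. We set
$$
M_\ep(z,t)=\int_Dn_\ep(x,z,t)\,dx,\qquad E_\ep^A(t)=\int_0^t\|\rho_\ep(\cdot,s)-\Theta_{A(s)}\|_\infty\,ds,
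$$
where $A$ is any measurable function of time with values in $J$.

\section{A priori Estimates}\label{sec:2}

We use two standard properties of the Neumann heat semigroup $e^{s\Delta}$ on $D$. For each $s_0>0$, its kernel lies between two positive constants for $s\ge s_0$, by positivity at time $s_0$ and the maximum principle. Also, $\|\nabla e^{s\Delta}f\|_\infty\le C(1+s^{-1/2})\|f\|_\infty$; see \cite[Lemma 1.3]{Winkler}.

Let $G_\tau$ be the Neumann semigroup of $\ep^2\partial_z^2$ on $I$. It preserves integrals, and by the method of images its kernel satisfies
\begin{equation}\label{eq:kernel}
G_\tau(z,z')\ge(4\pi\ep^2\tau)^{-1/2}\exp\Big(-\frac{|z-z'|^2}{4\ep^2\tau}\Big),\qquad G_1(z,z')\le \frac C\ep .
\end{equation}
Let $S_\tau$ be the Neumann semigroup of $\alpha(z)\Delta_x+\ep^2\partial_z^2$ on $D\times I$. If $Y$ is the reflected Brownian motion on $\bar I$ with transition semigroup $G_\tau$, then for continuous $f$
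$$
(S_\tau f)(x,z)=\mathbb E_z\big[\big(e^{\Sigma_\tau\Delta}f(\cdot,Y_\tau)\big)(x)\big],\qquad \Sigma_\tau=\int_0^\tau\alpha(Y_s)\,ds .
$$
Indeed, if $f=e_k(x)g(z)$ and $e_k$ is a Neumann eigenfunction of $-\Delta$ with eigenvalue $\mu_k$, this is the Feynman-Kac formula for $\ep^2\partial_z^2-\mu_k\alpha(z)$. Such products span a dense subspace of $C(\bar D\times\bar I)$. Since $\Sigma_\tau\asymp\tau$ on every path, the two properties of $e^{s\Delta}$ give
\begin{align}
S_\tau f&\asymp G_\tau\Big(\int_Df\,dx\Big)&&\text{if }f\ge0\text{ and }\tau\ge\tfrac12,\label{eq:S1}\\
|\nabla_xS_\tau f|&\le C\tau^{-1/2}G_\tau g&&\text{if }|f(x,z)|\le g(z)\text{ and }0<\tau\le1.\label{eq:S2}
\end{align}

\begin{proposition}\label{prop:apriori}
Assume {\bf(H2)}.
\begin{itemize}
\item[\rm(a)] For $t\ge0$, we have $\rho_\ep\le C$ and $\int_IM_\ep\,dz\asymp1$.
\item[\rm(b)] For $t\ge0$ and $\tau\ge\frac12$, we have $n_\ep(x,\cdot,t+\ep\tau)\ge c\,e^{-C\tau}G_\tau M_\ep(\cdot,t)$.
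\item[\rm(c)] For $t\ge\ep$, we have $\rho_\ep\ge c$, \ $n_\ep\le C/\ep$ \ and \ $|\nabla_xn_\ep|\le Cn_\ep$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $P(t)=\iint n=\int_D\rho\,dx$, so that $\ep P'=\int_D\rho(m-\rho)\,dx$. By {\bf(H2)}, $n(0)\asymp\ep^{-1/2}e^{-V_0/\ep}$ and $V_0\asymp|z-\bar z_0|^2$. Hence $P(0)\asymp1$ and $n(0)\le CM(0)$.

\medskip\noindent{\bf Step 1.} Upper bounds. Since $\ep P'\le P(\max m-P/|D|)$, we have $P\le C$. By comparison, $n(t+\ep\tau)\le e^{\tau\max m}S_\tau n(t)$. Thus \eqref{eq:S1} gives
\begin{equation}\label{eq:upper}
n(t+\ep\tau)\le CG_\tau M(t)\qquad\text{for }t\ge0,\ \tfrac12\le\tau\le1 .
\end{equation}
For $t=0$ this holds for all $\tau\in[0,1]$, because $n(0)\le CM(0)$. Integration in $z$ yields $\rho\le C$ at all times. Taking $\tau=1$ and using \eqref{eq:kernel}, we get $n\le C/\ep$ for $t\ge\ep$.

\medskip\noindent{\bf Step 2.} Lower bounds. Now $m-\rho\ge-C$, so comparison and \eqref{eq:S1} give (b). Integrating (b) and \eqref{eq:upper} in $z$ with $\tau=1$, we find $\rho(x,t+\ep)\asymp P(t)$ for all $x$. Therefore $\rho(x,t)\asymp P(t)$ and $\ep P'\ge P(\min m-CP)$ for $t\ge\ep$. For $t\le\ep$ we have $\ep P'\ge-CP$. It follows that $P\ge c$ at all times and $\rho\ge c$ for $t\ge\ep$.

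\medskip\noindent{\bf Step 3.} Gradient bound. By Duhamel's formula,
$$
n(t+\ep)=S_{1/2}\,n(t+\ep/2)+\int_{1/2}^1S_{1-\tau}\big[(m-\rho)n\big](t+\ep\tau)\,d\tau .
$$
We apply \eqref{eq:S2} and \eqref{eq:upper} to each term and use $G_{1-\tau}G_\tau=G_1$. This gives $|\nabla_xn(t+\ep)|\le CG_1M(t)$, and the right side is at most $Cn(t+\ep)$ by (b).
\end{proof}

In particular, $\rho_\ep(\cdot,t)$ is bounded in $W^{1,\infty}(D)$ for $t\ge\ep$. By interpolation,
\begin{equation}\label{eq:interp}
\|\rho_\ep(\cdot,t)-\Theta_A\|_\infty\le C\|\rho_\ep(\cdot,t)-\Theta_A\|_2^{2/(N+2)}\qquad\text{for }t\ge\ep,\ A\in J .
\end{equation}

\section{Selection of the Slowest via a Lyapunov Inequality}\label{sec:3}

The following computation is the core of the proof.

\begin{lemma}\label{lem:lyap}
There is $\delta>0$ with the following property. Given a constant $A\in J$ and $\chi\in C^1(\bar I)$ with $\int_I\chi^2=1$, set
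$$
\theta=\Theta_A,\qquad \phi(x,z)=\Phi(x;\alpha(z),A),\qquad d_A(z)=\operatorname{dist}\big(\alpha(z),[A,A+\delta]\big),
$$
$$
F_\ep(t)=\iint\big(\phi\,n_\ep-\theta^2\chi^2\log n_\ep\big).
$$
Then, for $t\ge\ep$,
\begin{equation}\label{eq:lyap}
\ep F_\ep'+c\|\rho_\ep-\theta\|_2^2\le C\int_Id_AM_\ep\,dz+C\int_I|\alpha-A|\chi^2\,dz+C_\chi\ep .
\end{equation}
\end{lemma}

\begin{proof}
Put $r=\rho-\theta$. Since $\partial_zn=0$ on $\partial I$ and $n\le C/\ep$,
$$
\ep^2\iint\phi\,\partial_z^2n=\ep^2\iint n\,\partial_z^2\phi-\ep^2\int_D\big[n\,\partial_z\phi\big]_{z=a}^{z=b}\,dx=O(\ep).
$$
Multiplying \eqref{eq:model} by $\phi$ and using \eqref{eq:Phi}, we therefore obtain
\begin{equation}\label{eq:part1}
\ep\frac d{dt}\iint\phi n=-\iint\Lambda(\alpha,A)\phi n-\iint r\phi n+O(\ep).
\end{equation}
For the logarithmic term we use Picone's inequality: if $w>0$ satisfies the Neumann condition, then
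$$
\int\psi^2\frac{\Delta w}w=\int\Big|\psi\frac{\nabla w}w-\nabla\psi\Big|^2-\int|\nabla\psi|^2\ge-\int|\nabla\psi|^2 .
$$
We multiply \eqref{eq:model} by $\theta^2\chi^2/n$, and apply this inequality in $x$ with $\psi=\theta$ and in $z$ with $\psi=\chi$. Since $\int_D\theta^2(m-\theta)=A\int_D|\nabla\theta|^2$ by \eqref{eq:Theta}, we get
\begin{equation}\label{eq:part2}
\ep\frac d{dt}\iint\theta^2\chi^2\log n\ge\int_I(A-\alpha)\chi^2\,dz\int_D|\nabla\theta|^2\,dx-\int_D\theta^2r\,dx-C_\chi\ep^2 .
\end{equation}

Write $\int_I\phi n\,dz=\theta\rho+q$, where $q=\int_I(\phi-\theta)n\,dz$. By \eqref{eq:mono}, $|\phi-\theta|\le C|\alpha-A|$. The Cauchy-Schwarz inequality and $\rho\le C$ then give $q^2\le C\int_I(\alpha-A)^2n\,dz$. Hence the terms containing $r$ in the difference of \eqref{eq:part1} and \eqref{eq:part2} satisfy
$$
\int_D\theta^2r-\iint r\phi n=-\int_D\theta r^2-\int_Drq\le-\frac12\int_D\theta r^2+C_1\iint(\alpha-A)^2n
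$$
for some constant $C_1$. Consequently,
$$
\ep F'+\frac12\int_D\theta r^2\le\iint Q\big(x,\alpha(z)\big)\,n+C\int_I|\alpha-A|\chi^2\,dz+C_\chi\ep,
$$
where $Q(x,A')=C_1(A'-A)^2-\Lambda(A',A)\Phi(x;A',A)$ for $A'\in J$.

By \eqref{eq:mono} and the compactness of $J$, there is $c_1>0$ such that $\Lambda(A',A)\Phi\ge c_1(A'-A)$ whenever $A'\ge A$. Choose $\delta=c_1/C_1$. Then $Q\le0$ for $A\le A'\le A+\delta$. As $Q$ is uniformly Lipschitz in $A'$, we conclude that $Q(x,\alpha(z))\le Cd_A(z)$, which proves \eqref{eq:lyap}.
\end{proof}

Next we define the traits that are present in the limit. Fix $T>0$. By Proposition \ref{prop:apriori}(a), every sequence $\ep\to0$ has a subsequence along which
\begin{equation}\label{eq:mu}
M_\ep(z,t)\,dz\,dt\to\mu\qquad\text{weakly as measures on }\bar I\times[0,T],
\end{equation}
and the time marginal of $\mu$ lies between $c\,dt$ and $C\,dt$. Let $\Gamma$ be the support of $\mu$. It is compact, and its section $\Gamma_t=\{z:(z,t)\in\Gamma\}$ is nonempty for every $t\in[0,T]$. The slowest rate present,
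$$
A_\mu(t)=\min_{z\in\Gamma_t}\alpha(z),
$$
is lower semicontinuous and thus measurable.

\begin{proposition}\label{prop:slowest}
Suppose that $\alpha\le A_\mu(t)+\delta$ on $\Gamma_t$ for every $t\in[0,T]$. Then $E_\ep^{A_\mu}(T)\to0$ along the sequence in \eqref{eq:mu}.
\end{proposition}

\begin{proof}
{\bf Step 1.} Fix $t_0\in[0,T)$ and let $A=A_\mu(t_0)$. We claim that
\begin{equation}\label{eq:oh}
\limsup_{\ep\to0}\int_{t_0}^{t_0+h}\|\rho_\ep-\Theta_A\|_2^2\,dt=o(h)\qquad\text{as }h\to0^+ .
\end{equation}
Choose $z_0\in\Gamma_{t_0}$ with $\alpha(z_0)=A$, and let $0<2\eta<h<T-t_0$. We apply Lemma \ref{lem:lyap} with $\chi$ supported in $B=\{z\in\bar I:|z-z_0|<\eta\}$, so that $\int_I|\alpha-A|\chi^2\le C\eta$.

Since $(z_0,t_0)$ lies in the support of $\mu$, for small $\ep$ there is a time $t_\ep$ with $|t_\ep-t_0|<\eta$ and $\int_BM(z,t_\ep)\,dz\ge c_\eta$, where $c_\eta>0$ does not depend on $\ep$. Put $t_1=t_0+2\eta$ and $\tau=(t_1-t_\ep)/\ep$, so that $\eta<\ep\tau<3\eta$. By \eqref{eq:kernel}, $G_\tau\ge e^{-\eta/\ep}$ on $B\times B$ for small $\ep$. Proposition \ref{prop:apriori}(b) then gives
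$$
n(x,z,t_1)\ge c\,c_\eta\,e^{-C\eta/\ep}\qquad\text{for }(x,z)\in D\times B .
$$
Together with $\iint n\le C$ and $n\le C/\ep$, this yields
$$
\limsup_{\ep\to0}\ep F_\ep(t_1)\le C\eta,\qquad \liminf_{\ep\to0}\ep F_\ep(t_0+h)\ge0 .
$$
We integrate \eqref{eq:lyap} over $[t_1,t_0+h]$, and we use $\rho\le C$ on $[t_0,t_1]$. Letting $\ep\to0$ and then $\eta\to0$, we obtain
$$
\limsup_{\ep\to0}\int_{t_0}^{t_0+h}\|\rho_\ep-\Theta_A\|_2^2\,dt\le C\int_{\bar I\times[t_0,t_0+h]}d_A\,d\mu\le Ch\max_{\substack{(z,t)\in\Gamma\\ t_0\le t\le t_0+h}}d_A(z).
$$
By hypothesis $d_A=0$ on $\Gamma_{t_0}$. As $\Gamma$ is compact, the maximum tends to $0$ with $h$. This proves \eqref{eq:oh}.

\medskip\noindent{\bf Step 2.} The function
$$
g(t)=\limsup_{\ep\to0}\int_0^t\|\rho_\ep(\cdot,s)-\Theta_{A_\mu(s)}\|_2^2\,ds
$$
is nondecreasing and Lipschitz. At each Lebesgue point $t_0$ of $A_\mu$, \eqref{eq:oh} gives
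$$
g(t_0+h)-g(t_0)\le o(h)+C\int_{t_0}^{t_0+h}|A_\mu(s)-A_\mu(t_0)|\,ds=o(h).
$$
Hence $g'=0$ almost everywhere and $g(T)=0$. The proposition follows from \eqref{eq:interp} and H\"older's inequality.
\end{proof}

\section{WKB Ansatz with a Prescribed Resident}\label{sec:4}

If the resident rate $A(t)$ is prescribed, the Hamilton-Jacobi equation has a classical solution. The next lemma is proved in Appendix \ref{sec:A}.

\begin{lemma}\label{lem:W}
Assume {\bf(H1)}--{\bf(H2)}. For each $A\in C([0,T];J)$ there is a function $W^A$, with $W^A$ and $\partial_zW^A$ in $C^1(\bar I\times[0,T])$, such that
\begin{equation}\label{eq:W}
\partial_tW^A+|\partial_zW^A|^2=\Lambda(\alpha(z),A(t)),\qquad W^A(\cdot,0)=V_0,
\end{equation}
\begin{equation}\label{eq:Wconvex}
\kappa\le\partial_z^2W^A\le1/\kappa,\qquad \partial_zW^A(a,t)<0<\partial_zW^A(b,t).
\end{equation}
Here $\kappa>0$ is independent of $A$ and $T$. The minimum point $Z^A(t)\in I$ of $W^A(\cdot,t)$ is $C^1$ in $t$, and for any two such functions $A,B$,
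\begin{equation}\label{eq:Z}
|Z^A(t)-Z^B(t)|\le C\int_0^t|A(s)-B(s)|\,ds .
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:comp}
If $A\in C^1([0,T];J)$, then for all small $\ep$,
$$
|u_\ep(x,z,t)-W^A(z,t)|\le E_\ep^A(t)+C_{A,T}\sqrt\ep\qquad\text{on }\bar D\times\bar I\times[0,T].
$$
\end{proposition}

\begin{proof}
In this proof the terms $O(\cdot)$ may depend on $A$ and $T$. Write $W=W^A$, $r=\rho-\Theta_{A(t)}$ and
$$
L=\ep\partial_t-\alpha(z)\Delta_x-\ep^2\partial_z^2-(m-\Theta_{A(t)}),
$$
so that $(L+r)n=0$. The function $\Psi=\Phi(x;\alpha(z),A(t))\,e^{-W/\ep}$ satisfies
$$
\ep\partial_t\Psi=\big(-\partial_tW+O(\ep)\big)\Psi,\quad \ep\partial_z\Psi=\big(-\partial_zW+O(\ep)\big)\Psi,\quad \ep^2\partial_z^2\Psi=\big(|\partial_zW|^2+O(\ep)\big)\Psi .
$$
Hence $L\Psi=O(\ep)\Psi$ by \eqref{eq:Phi} and \eqref{eq:W}. By \eqref{eq:Wconvex}, the outer derivative of $\Psi$ on $\partial I$ is negative for small $\ep$, as is required of a subsolution.

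For a supersolution we flatten $\Psi$ near $\partial I$. Take a smooth map $\zeta:\bar I\to\bar I$ with
$$
0\le\zeta'\le1,\qquad \zeta'=0\text{ on }\partial I,\qquad |\zeta(z)-z|\le2\sqrt\ep,\qquad |\zeta''|\le C/\sqrt\ep,
$$
for instance by integrating a cutoff function of width $\sqrt\ep$. Then $\widetilde\Psi(x,z,t)=\Psi(x,\zeta(z),t)$ satisfies both Neumann conditions. With $\Psi$, $L\Psi$ and the derivatives of $\Psi$ evaluated at $(x,\zeta(z),t)$,
$$
L\widetilde\Psi=L\Psi+\big(\alpha(\zeta)-\alpha(z)\big)\Delta_x\Psi+(1-\zeta'^2)\,\ep^2\partial_z^2\Psi-\ep^2\zeta''\partial_z\Psi\ge-C_{A,T}\sqrt\ep\,\widetilde\Psi .
$$

Let $\omega(t)=E_\ep^A(t)+K\sqrt\ep\,(1+t)$, so that $\omega'=\|r\|_\infty+K\sqrt\ep$. If $K=K(A,T)$ is large, then
$$
(L+r)\big(\Psi e^{-\omega/\ep}\big)\le0\le(L+r)\big(\widetilde\Psi e^{\omega/\ep}\big).
$$
By {\bf(H2)}, we also have $\Psi e^{-\omega/\ep}\le n\le\widetilde\Psi e^{\omega/\ep}$ at $t=0$. The comparison principle extends these inequalities to $[0,T]$, and we conclude by taking logarithms.
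\end{proof}

\begin{corollary}\label{cor:support}
Let $A\in C^1([0,T];J)$, and suppose that $\limsup E_\ep^A(T)\le\eta$ along the sequence in \eqref{eq:mu}. Then $|z-Z^A(t)|\le2\sqrt{\eta/\kappa}$ for all $(z,t)\in\Gamma$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:comp}, $|u_\ep-W^A|\le\eta+o(1)$ uniformly. Since $n_\ep\le C/\ep$ for $t\ge\ep$, this implies $W^A\ge-\eta$. By convexity,
$$
u_\ep\ge\frac\kappa2|z-Z^A(t)|^2-2\eta-o(1).
$$
Thus $n_\ep\to0$ locally uniformly on the relatively open set where $\kappa|z-Z^A(t)|^2>4\eta$, and this set does not meet $\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:5}

The behavior of $\bar z(t)$ as $t\to\infty$ is part of Proposition \ref{prop:HJ}. Let $\bar A(t)=\alpha(\bar z(t))$. This function is $C^1$, and by the construction in Appendix \ref{sec:A} we have $V=W^{\bar A}$ and $\bar z=Z^{\bar A}$. Define
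$$
e(T)=\limsup_{\ep\to0}E_\ep^{\bar A}(T).
$$

\noindent{\bf Step 1.} We show that there is $\eta_0>0$, independent of $T$, such that $e(T)\le\eta_0$ implies $e(T)=0$.

Choose $\eta_0$ with $4\sqrt{\eta_0/\kappa}\,\max|\alpha'|\le\delta$, and suppose $e(T)\le\eta_0$. Take a sequence $\ep\to0$ along which $E_\ep^{\bar A}(T)\to e(T)$ and \eqref{eq:mu} holds. By Corollary \ref{cor:support}, $\alpha$ varies by at most $\delta$ on each $\Gamma_t$. Proposition \ref{prop:slowest} therefore gives $E_\ep^{A_\mu}(T)\to0$.

It remains to identify $A_\mu$. Take $A_k\in C^1([0,T];J)$ with $\eta_k:=\|A_k-A_\mu\|_{L^1(0,T)}\to0$. Since $\Theta_A$ is Lipschitz in $A$, we have $\limsup_\ep E_\ep^{A_k}(T)\le C\eta_k$. Given $t\in[0,T]$, pick $z\in\Gamma_t$ with $\alpha(z)=A_\mu(t)$. By Corollary \ref{cor:support} and \eqref{eq:Z},
$$
|A_\mu(t)-\bar A(t)|\le C|z-Z^{A_k}(t)|+C|Z^{A_k}(t)-Z^{\bar A}(t)|\le C\sqrt{\eta_k}+C\int_0^t|A_k-\bar A|\,ds .
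$$
Letting $k\to\infty$ and applying Gronwall's lemma, we obtain $A_\mu=\bar A$. Hence $e(T)=0$.

\medskip\noindent{\bf Step 2.} We prove \eqref{eq:main1}. We have $e(0)=0$, and $e(T+h)\le e(T)+Ch$ because $\rho_\ep\le C$. Applying Step 1 on time steps of length $\eta_0/C$, we find that $e(T)=0$ for every $T$. Now \eqref{eq:main1} follows from Proposition \ref{prop:comp} with $A=\bar A$.

\medskip\noindent{\bf Step 3.} We prove \eqref{eq:main2}. Since $V\ge\frac\kappa2|z-\bar z(t)|^2$, \eqref{eq:main1} shows that $n_\ep\to0$ uniformly on $\{|z-\bar z(t)|\ge\eta\}$ for each $\eta>0$. As $\rho_\ep\le C$, it follows that
\begin{equation}\label{eq:conc}
\int_I|z-\bar z(t)|\,n_\ep\,dz\to0\qquad\text{uniformly on }\bar D\times[0,T].
\end{equation}
Let $j=\int_I(\alpha(z)-\bar A(t))\,n\,dz$. By \eqref{eq:conc} and $|\nabla_xn|\le Cn$, we have $\nabla_xj\to0$ uniformly on $\bar D\times[\ep,T]$. Put $\theta=\theta_{\bar z(t)}$ and $r=\rho-\theta$. Integrating \eqref{eq:model} in $z$ and subtracting \eqref{eq:Theta}, we get
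$$
\ep\partial_tr=\big[\bar A\Delta_xr+(m-\theta)r\big]-\rho r+\Delta_xj-\ep\partial_t\theta,\qquad \partial_\nu r=\partial_\nu j=0\ \text{ on }\partial D .
$$
We multiply by $r$ and integrate over $D$. The bracket contributes a nonpositive term, because $\Lambda(\bar A,\bar A)=0$ is the smallest eigenvalue in \eqref{eq:Phi}. Since $\rho\ge c$ and $r$ is bounded in $W^{1,\infty}(D)$,
$$
\frac\ep2\frac d{dt}\|r\|_2^2\le-c\|r\|_2^2+C\|\nabla_xj\|_\infty+C\ep\qquad\text{for }\ep\le t\le T .
$$
Thus $\|r(t)\|_2^2\le Ce^{-2c(t-\ep)/\ep}+o(1)$ uniformly on $[\ep,T]$, and \eqref{eq:interp} gives \eqref{eq:main2}.

\medskip\noindent{\bf Step 4.} We prove \eqref{eq:main3}. Let $\varphi$ be a Lipschitz function on $\bar D\times\bar I\times[0,T]$. By \eqref{eq:conc},
$$
\int_I\varphi\,n_\ep\,dz-\varphi(x,\bar z(t),t)\,\rho_\ep(x,t)\to0\qquad\text{uniformly on }\bar D\times[0,T].
$$
We integrate in $(x,t)$ and use \eqref{eq:main2} together with $\rho_\ep\le C$. As the masses are bounded, the convergence extends to all continuous $\varphi$. \qed

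\section{Discussion}\label{sec:6}

Sections \ref{sec:2} and \ref{sec:3} do not use {\bf(H1)}. The selection of the slowest among nearby phenotypes rests only on the monotonicity \eqref{eq:mono}. Because Lemma \ref{lem:lyap} is written in terms of the rate $\alpha(z)$, it does not degenerate at the minimum point of $\alpha$, where the selection gradient vanishes.

The convexity of $\lambda$ enters only through the first order equation \eqref{eq:W}. It keeps the support of the population in a small interval, and it gives the stability estimate \eqref{eq:Z}. Without it the dominant trait may jump, and phenotypes with distant rates may be present together. Lemma \ref{lem:lyap} does not cover that situation, which is tied to the conjecture of \cite{DHMP}. Like the original proof, ours uses compactness and gives no rate of convergence in $\ep$.

\appendix

\section{The Constrained Hamilton-Jacobi Equation}\label{sec:A}

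By \eqref{eq:mono}, $\partial_{z_1}\lambda(z_1,z_2)$ has the sign of $\alpha'(z_1)$. Hence {\bf(H1)} gives $\alpha'(a)<0<\alpha'(b)$, and $\alpha'(z_*)=0$ for some $z_*\in I$. Then $\partial_{z_1}\lambda(z_*,\cdot)=0$, and by convexity
\begin{equation}\label{eq:zstar}
(z-z_*)\,\partial_{z_1}\lambda(z,z_2)\ge2K_\lambda(z-z_*)^2\qquad\text{for }z,z_2\in\bar I .
\end{equation}
In particular, $z_*$ is the unique minimum point of $\alpha$.

\begin{proof}[Proof of Lemma \ref{lem:W}]
Let $\ell(z,t)=\Lambda(\alpha(z),A(t))$. Since $A(t)\in\alpha(\bar I)$, {\bf(H1)} and \eqref{eq:zstar} give $2K_\lambda\le\partial_z^2\ell\le2/K_\lambda$ and $\partial_z\ell(a,t)<0<\partial_z\ell(b,t)$. Fix $\kappa>0$ such that $\kappa^2\le K_\lambda$ and $\kappa\le V_0''\le1/\kappa$. We extend $\ell(\cdot,t)$ and $V_0$ to $\mathbb R$ by their second order Taylor polynomials at $a$ and $b$, which preserves these bounds.

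\medskip\noindent{\bf Step 1.} Construction. The characteristic system
$$
\dot\gamma=2p,\qquad \dot p=\partial_z\ell(\gamma,t),\qquad \gamma(y,0)=y,\qquad p(y,0)=V_0'(y)
$$
has a global solution, of class $C^1$ in $(y,t)$. The derivatives $\gamma_y,p_y$ are positive at $t=0$ and solve $\dot\gamma_y=2p_y$, $\dot p_y=\partial_z^2\ell\,\gamma_y$. Both therefore increase, so $\gamma_y\ge1$ and $y\mapsto\gamma(y,t)$ is a diffeomorphism of $\mathbb R$. The relation $U(\gamma(y,t),t)=p(y,t)$ defines a $C^1$ solution of
\begin{equation}\label{eq:U}
\partial_tU+2U\partial_zU=\partial_z\ell,\qquad U(\cdot,0)=V_0' .
\end{equation}
The function $W^A=V_0+\int_0^t(\ell-U^2)\,ds$ satisfies $\partial_zW^A=U$, and so it solves \eqref{eq:W}.

Along a characteristic, $\sigma=\partial_zU=p_y/\gamma_y$ solves $\dot\sigma=\partial_z^2\ell-2\sigma^2$, which leaves $[\kappa,1/\kappa]$ invariant. At the fixed point $z=b$, we read \eqref{eq:U} as a linear ordinary differential equation for $U(b,t)$ with positive source and positive initial value. Hence $U(b,t)>0$, and likewise $U(a,t)<0$. This proves \eqref{eq:Wconvex}. The point $Z^A(t)$ is the zero of $U(\cdot,t)$, and the implicit function theorem gives
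\begin{equation}\label{eq:Zdot}
\frac{d}{dt}Z^A=-\frac{\partial_z\ell(Z^A,t)}{\partial_z^2W^A(Z^A,t)} .
\end{equation}

\medskip\noindent{\bf Step 2.} Stability. With superscripts indicating the resident rate, $w=U^A-U^B$ satisfies
$$
\partial_tw+2U^A\partial_zw+2(\partial_zU^B)\,w=\partial_z(\ell^A-\ell^B),\qquad w(\cdot,0)=0 .
$$
On $\bar I$ the right side is bounded by $C|A(t)-B(t)|$. The backward characteristics of $U^A$ from points of $\bar I$ remain in $\bar I$, because $U^A(a,t)<0<U^A(b,t)$. Since $\partial_zU^B>0$, integration along them gives $|w|\le C\int_0^t|A-B|\,ds$ on $\bar I$. Finally,
$$
\kappa|Z^A(t)-Z^B(t)|\le|U^A(Z^B(t),t)|=|w(Z^B(t),t)|,
$$
which proves \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:HJ}]
{\bf Step 1.} Each $W^A$ satisfies the Neumann condition in the viscosity sense. Consider $z=b$, the other endpoint being symmetric. A test function $\varphi$ touching $W^A$ from below has $\partial_z\varphi\ge\partial_zW^A>0$. One touching from above has either $\partial_z\varphi\le0$ or $0<\partial_z\varphi\le\partial_zW^A$, and in the second case $\partial_t\varphi+|\partial_z\varphi|^2\le\ell$.

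\medskip\noindent{\bf Step 2.} Existence. By \eqref{eq:Z}, the map $A\mapsto\alpha(Z^A)$ is a contraction of $C([0,T];J)$ for the norm $\sup_te^{-kt}|A(t)|$ when $k$ is large. It thus has a unique fixed point $\bar A$. As $T$ is arbitrary, $\bar A$ is defined on $[0,\infty)$. Set $V=W^{\bar A}$ and $\bar z=Z^{\bar A}$, so that $\bar A=\alpha(\bar z)$. Then
$$
\frac d{dt}V(\bar z(t),t)=\lambda(\bar z(t),\bar z(t))=0,
$$
so the constraint holds and $(V,\bar z)$ solves \eqref{eq:HJ}. Assertion (ii) is \eqref{eq:Wconvex}, and \eqref{eq:canonical} is \eqref{eq:Zdot}. Together with the equation, these bound $V$, $\partial_zV$, $\partial_tV$ and $d\bar z/dt$ uniformly in time. By \eqref{eq:canonical} and \eqref{eq:zstar},
$$
\frac d{dt}(\bar z-z_*)^2\le-4\kappa K_\lambda(\bar z-z_*)^2,
$$
which completes the proof of (iii).

\medskip\noindent{\bf Step 3.} Uniqueness. Let $(\widetilde V,\widetilde z)$ be another solution, and put $A=\alpha(\widetilde z)$. For this given continuous $A$, problem \eqref{eq:W} with the Neumann condition has at most one Lipschitz viscosity solution, by the standard comparison theorem \cite{Barles,Lions}. Hence $\widetilde V=W^A$, and the constraint gives $\widetilde z=Z^A$. Thus $A$ is a fixed point of the map in Step 2, so $A=\bar A$ and $(\widetilde V,\widetilde z)=(V,\bar z)$.
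\end{proof}

\end{document}
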